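# Extreme eigenvalues of anisotropic integral operators: the Mityagin–Sobolev conjecture, sharp remainders, and an anomalous fourth term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_\beta$ be the operator on $L^2(\mathbb R)$ with kernel $\pi^{-1}(1+(x-y)^2+\beta^2\Theta(x,y))^{-1}$, where $\Theta$ is homogeneous of degree $\gamma$. For $\gamma\ge1$, Mityagin and Sobolev found two terms of the asymptotics of the largest eigenvalue as $\beta\to0$, and conjectured the analogous formula for the other eigenvalues. We prove their conjecture for every $\gamma>0$, without assuming that $\Theta$ is continuous. Under their Lipschitz condition we obtain a sharp remainder that is uniform in the index of the eigenvalue. We also compute the third term and, for $\gamma\ge3$, a fourth term, which is a fractional power or contains a logarithm.

## 1. Introduction

Let $\Theta$ be a symmetric Borel function on $\mathbb R^2$, positively homogeneous of degree $\gamma>0$, such that
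$$c(|x|+|y|)^\gamma\le\Theta(x,y)\le C(|x|+|y|)^\gamma. \tag{1}$$
For $\beta>0$ let $K_\beta$ be the compact self-adjoint operator on $L^2(\mathbb R)$ with kernel
$$K_\beta(x,y)=\frac1\pi\,\frac1{1+(x-y)^2+\beta^2\Theta(x,y)}.$$
Let $M_1\ge M_2\ge\dots$ be its positive eigenvalues, counted with multiplicity. If there are finitely many, complete the sequence by zeros. The case $\Theta=(x^2+y^2)^2$ is the superconductivity model of Krotkov and Chubukov [KC].

Put $\alpha=\beta^{2/(\gamma+1)}$. By dilation, $K_\beta$ is unitarily equivalent to the operator $B_\alpha$ with kernel
$$B_\alpha(x,y)=\frac{\alpha}{\pi}\,\frac1{\alpha^2+(x-y)^2+\alpha^3\Theta(x,y)}.$$
We write $H=\alpha^{-1}(I-B_\alpha)$.

We use four conditions on the functions $\Theta_\pm(s)=\Theta(\pm1,\pm1+s)$ as $s\to0$.

* **(M)** The means $\theta_\pm=\lim_{h\downarrow0}\frac1{2h}\int_{-h}^h\Theta_\pm(s)\,ds$ exist.
* **(L)** $\Theta_\pm(s)=\theta_\pm+O(|s|)$.
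* **(D)** (L) holds, and $\Theta_\pm(s)+\Theta_\pm(-s)-2\theta_\pm=2\kappa_\pm|s|+o(|s|)$ for some $\kappa_\pm\in\mathbb R$.
* **(S)** (L) holds, and $\Theta_\pm(s)+\Theta_\pm(-s)-2\theta_\pm=O(s^2)$.

Each condition implies the preceding one. If $\Theta$ is $C^1$ near $\pm(1,1)$, then (D) holds with $\kappa_\pm=0$. If it is $C^2$ there, then (S) holds. For $\pm x>0$ set
$$\theta(x)=\theta_\pm|x|^\gamma,\qquad \kappa(x)=\kappa_\pm|x|^{\gamma-1},\qquad V=\theta/2 .$$
The model operator is the form sum $A=|D|+V$, where $D=-i\,d/dx$. Its eigenvalues are $0<\lambda_1<\lambda_2\le\dots$.

### Previous results

For the Krotkov–Chubukov kernel, Mityagin [M] proved that the top even and top odd eigenvalues differ from $1$ by quantities of exact order $\beta^{2/5}$. Mityagin and Sobolev [MS, Theorem 1] proved that, for $\gamma\ge1$ and under (L),
$$M_1=1-\alpha\lambda_1+o(\alpha),$$
and that the rescaled top eigenfunction converges. Their proof uses the positivity of that eigenfunction. They conjectured that $M_j=1-\alpha\lambda_j+o(\alpha)$ for every $j$ [MS, §6.1]; see also [M, §7.1].

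Widom [W] and Sobolev [S] proved two-term formulas for every fixed $j$, without a rate, for kernels of the product form $v(x)k(x-y)v(y)$. Those results do not cover $K_\beta$. To my knowledge, the theorem of [MS] is the best previous result for $K_\beta$.

### New results

In the statements below, $\lambda=\lambda_n=\dots=\lambda_{n+\nu-1}$ is an eigenvalue of $A$ of multiplicity $\nu$, and $\mathcal E$ is its eigenspace.

**Theorem 1 (all eigenvalues).** *Let $\gamma>0$.*

*(a) Under (M), $\|H^{-1}-A^{-1}\|\to0$ as $\beta\to0$, and*
$$M_j=1-\alpha\lambda_j+o(\alpha)\qquad\text{for every } j.$$
*The spectral projection of $B_\alpha$ for $M_n,\dots,M_{n+\nu-1}$ converges in norm to the projection onto $\mathcal E$.*

*(b) Under (L), these projections converge at the rate $O(\alpha)$. Moreover, there is a constant $C=C(\Theta)$ such that, for all $0<\beta\le1$ and all $j\ge1$,*
$$\alpha\le\|H^{-1}-A^{-1}\|\le C\alpha,\qquad |1-M_j-\alpha\lambda_j|\le C(\alpha\lambda_j)^2. \tag{2}$$

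We show below that $\lambda_j\asymp j^{\gamma/(\gamma+1)}$. Hence (2) gives $1-M_j\sim\alpha\lambda_j$ throughout the range $j=o(\beta^{-2/\gamma})$. This equivalence fails for $j\ge C\beta^{-2/\gamma}$ with $C$ large, because $1-M_j\le1$.

**Theorem 2 (third term).** *Let $\gamma>0$ and assume (D). Let $q_1\ge\dots\ge q_\nu$ be the eigenvalues on $\mathcal E$ of the quadratic form*
$$q[\phi]=\frac12\|\phi'\|^2+\frac38\|\theta\phi\|^2-\frac1\pi\int\kappa|\phi|^2\,dx .$$
*Then, for $1\le i\le\nu$,*
$$M_{n+i-1}=1-\alpha\lambda+\alpha^2q_i+o(\alpha^2).$$

If $\kappa=0$ and $\phi\in\mathcal E$ is normalized, then $q[\phi]\ge\frac38(\|\phi'\|+\|V\phi\|)^2\ge\frac38\lambda^2$. So the remainder in (2) is sharp in both $\alpha$ and $j$.

For $\gamma\ge3$ the expansion does not continue in integer powers of $\alpha$. Put $p=3/\gamma$ and
$$\ell(\alpha)=\begin{cases}\dfrac{(\theta_+^p+\theta_-^p)\,\Gamma(1-p)\,\Gamma(p+\frac12)}{6\pi^{5/2}(1+p)}\;\alpha^{2+p},&\gamma>3,\\[3mm] \dfrac{\theta_++\theta_-}{24\pi^2}\;\alpha^3\log\dfrac1\alpha,&\gamma=3.\end{cases}$$

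**Theorem 3 (fourth term).** *Let $\gamma\ge3$ and assume (S). Let $e_1(\alpha)\ge\dots\ge e_\nu(\alpha)$ be the eigenvalues on $\mathcal E$ of the form*
$$\alpha^2q[\phi]-\ell(\alpha)\Big|\int\phi\,dx\Big|^2 .$$
*Then*
$$M_{n+i-1}=1-\alpha\lambda+e_i(\alpha)+o(\ell(\alpha)).$$
*The remainder is $O(\alpha^3)$ if $3\le\gamma<4$, and also if $\gamma=4$ and $\theta_+=\theta_-$.*

For the Krotkov–Chubukov kernel, $A=|D|+2x^4$. With $\phi_1\ge0$ its normalized ground state, Theorem 3 reads
$$\begin{aligned}M_1={}&1-\lambda_1\beta^{2/5}+\Big(\tfrac12\|\phi_1'\|^2+6\|x^4\phi_1\|^2\Big)\beta^{4/5}\\&-\frac{2\sqrt2\,\Gamma(1/4)^2}{21\,\pi^{5/2}}\Big(\int\phi_1\,dx\Big)^2\beta^{11/10}+O(\beta^{6/5}).\end{aligned}$$
All the displayed coefficients are nonzero.

Section 6 gives partial answers to the two other questions in [MS, §6]. For each $j$ and small $\beta$, the $j$-th even eigenvalue exceeds the $j$-th odd one. The Krotkov–Chubukov operator has a negative eigenvalue if and only if $\beta>1$.

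**Method.** We use positivity of the kernel, rather than of an eigenfunction, to bound $H$ from below. We then estimate $H^{-1}-A^{-1}$ by an exact second-order identity. The idea of comparing these resolvents using the operator domain of $A$ comes from work on norm convergence of the Trotter–Kato formula [ITTZ].

**Notation.** All operators are real, so we work with real functions, except in the proof of Theorem 9. We write $\langle x\rangle=(1+x^2)^{1/2}$ and $\delta_hu=u(\cdot+h)-u$. In §§2–5 we assume (M) and $0<\alpha\le1$. Constants do not depend on $\alpha$.

## 2. The model operator

The form of $A$ is
$$\mathfrak a[u]=\frac1{2\pi}\iint\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy+\int Vu^2\,dx .$$
Its domain $\{u\in H^{1/2}:|x|^{\gamma/2}u\in L^2\}$ embeds compactly in $L^2$. Thus $A$ has discrete spectrum and $\lambda_1>0$. If $u$ changes sign, then $\mathfrak a[|u|]<\mathfrak a[u]$. Hence $\lambda_1$ is simple and has a nonnegative eigenfunction.

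**Lemma 4.** *We have $D(A)=\{u\in H^1:\langle x\rangle^\gamma u\in L^2\}$, and*
$$\|u\|_{H^1}+\|u\|_\infty+\|\langle x\rangle^\gamma u\|\le C\|Au\|. \tag{3}$$
*Moreover, $\lambda_j\asymp j^{\gamma/(\gamma+1)}$.*

*Proof.* Let $u\in D(A)$ and $\chi=\min(\langle x\rangle,R)^{\gamma/2}$ with $R\ge1$. Multiplication by $\chi$ preserves the form domain. Since $|\chi'|\le C\chi$ uniformly in $R$,
$$\frac{(\chi(x)-\chi(y))^2}{(x-y)^2}\le C\,\frac{\chi(x)^2+\chi(y)^2}{1+(x-y)^2}.$$
We also have the identity
$$(u(x)-u(y))\big((\chi^2u)(x)-(\chi^2u)(y)\big)=\big((\chi u)(x)-(\chi u)(y)\big)^2-u(x)u(y)(\chi(x)-\chi(y))^2 .$$
Testing $Au$ against $\chi^2u$ and using Young's inequality therefore gives
$$\int V\chi^2u^2\le(\|Au\|+C\|u\|)\,\|\chi^2u\|.$$
As $\chi^2\le C(1+V)$, it follows that $\|\chi^2u\|\le C\|Au\|$. Let $R\to\infty$. Then $|D|u=Au-Vu\in L^2$, and (3) follows. The reverse inclusion of domains is immediate.

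For the upper bound on $\lambda_j$, use the first $j$ Dirichlet sine functions on $(0,L)$ and the inequality $(|D|u,u)\le\|u'\|\|u\|$. This gives $\lambda_j\le\pi j/L+CL^\gamma$. Take $L=j^{1/(\gamma+1)}$.

For the lower bound, let $P=\mathbf 1(V\le16\lambda_j)$ and $Q=\mathbf 1(|D|\le16\lambda_j)$. Each of the first $j$ orthonormal eigenfunctions satisfies $\|(I-P)\phi\|\le\frac14$ and $\|(I-Q)\phi\|\le\frac14$, so $\|PQ\phi\|\ge\frac12$. Hence $j/4\le\|PQ\|_{\rm HS}^2\le C\lambda_j^{1+1/\gamma}$. ∎

## 3. Comparison of $H$ with $A$

### 3.1. A decomposition

Put $T=\alpha^{-1}(I-e^{-\alpha|D|})$ and $J(z)=\pi^{-1}(\alpha^2+z^2)^{-1}$. The operator $e^{-\alpha|D|}$ is convolution with $\alpha J$, so
$$(Tu,u)=\frac12\iint J(x-y)(u(x)-u(y))^2\,dx\,dy .$$
We have $H=T+W$, where $W$ has the symmetric kernel
$$W(x,y)=J(x-y)\,\frac{\alpha^3\Theta(x,y)}{\alpha^2+(x-y)^2+\alpha^3\Theta(x,y)},\qquad 0\le W(x,y)\le J(x-y).$$
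Under the substitution $y=x+\alpha t$,
$$W(x,y)\,dy=F(\Theta(x,x+\alpha t),t)\,dt,\qquad F(s,t)=\frac1\pi\,\frac{s}{(1+t^2)(1+t^2+\alpha s)} .$$

Define the following functions of $x$:
$$g=\sqrt{1+\alpha\theta},\qquad U=\int F(\theta,t)\,dt=\frac{\theta}{g(g+1)},\qquad \eta=\frac12+\frac1{2(g+1)} .$$
Direct calculation gives
$$\frac{\theta}{2g^2}\le U\le\frac\theta{g^2},\qquad V-U=\alpha\eta\theta U. \tag{4}$$

Write $\Delta=\Delta(x,t)=\Theta(x,x+\alpha t)-\theta(x)$. Splitting $W$ at $|x-y|=1$, we obtain
$$H=T+U+\rho-N+Y. \tag{5}$$
Here the function $\rho$ and the bounded symmetric operators $N$ and $Y$ are defined by
$$\rho(x)=\int_{|t|\le1/\alpha}\big[F(\theta+\Delta,t)-F(\theta,t)\big]dt=\frac1\pi\int_{|t|\le1/\alpha}\frac{\Delta\,dt}{(g^2+t^2)(g^2+t^2+\alpha\Delta)}, \tag{6}$$
$$(Nu,u)=\frac12\iint_{|x-y|\le1}W(x,y)(u(x)-u(y))^2\,dx\,dy,$$
$$(Yu)(x)=\int_{|x-y|>1}W(x,y)u(y)\,dy-u(x)\int_{|t|>1/\alpha}F(\theta(x),t)\,dt .$$
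Note that $0\le N\le T$.

### 3.2. A lower bound

The next lemma is related to an argument of Nazarov, reported in [M], which bounds $\|K_\beta\|$ using the uncertainty principle.

**Lemma 5.** $H\ge c\,(I+T+U)$.

*Proof.* Let $Z(x)=\int W(x,y)\,dy$. By symmetry of the kernels,
$$(Hu,u)=\frac12\iint\big(J(x-y)-W(x,y)\big)(u(x)-u(y))^2\,dx\,dy+\int Zu^2\,dx,$$
and both terms are nonnegative. Since $\frac12\iint W(x,y)(u(x)-u(y))^2\le2\int Zu^2$, we get $T\le2H$.

By (1), $\Theta(x,y)\ge c\,\theta(x)$ with some $c\le1$. The function $F$ increases in $s$, and $F(cs,t)\ge cF(s,t)$. Hence $H\ge Z\ge cU$.

Finally, let $P=\mathbf 1(|x|\le1)$ and $Q=\mathbf 1(|D|\le1)$. Then $U\ge c(I-P)$, $T\ge c(I-Q)$, and $\|PQ\|\le\|PQ\|_{\rm HS}=\sqrt{2/\pi}<1$. The inequality
$$\|u\|\le\|PQu\|+\|(I-P)u\|+\|(I-Q)u\|$$
now gives $T+U\ge cI$. ∎

Define $\|f\|_*=(H^{-1}f,f)^{1/2}=\sup_{v\neq0}|(f,v)|/(Hv,v)^{1/2}$. Lemma 5 implies
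$$\|f\|_*\le C\|(I+T)^{-1/2}f\|,\qquad \|f\|_*\le C\|(1+U)^{-1/2}f\|,\qquad \|Nu\|_*^2\le C(Nu,u). \tag{7}$$
The last bound follows from the Cauchy–Schwarz inequality for $N$ and from $N\le T\le 2H$.

### 3.3. The main estimate

**Proposition 6.** *Let $E=H-A$ on $D(A)$.*

*(i) Under (M), there is $\varepsilon(\alpha)\to0$ such that*
$$|(Eu,u)|+\|Eu\|_*^2\le\varepsilon(\alpha)\|Au\|^2\qquad\text{for all }u\in D(A).$$

*(ii) Under (L), one can take $\varepsilon(\alpha)=C\alpha$, and $\|Eu\|_*^2=o(\alpha)$ for each fixed $u\in D(A)$.*

*(iii) Under (D), $(Eu,u)=-\alpha q[u]+o(\alpha)$ for each fixed $u\in D(A)$.*

*Proof.* By (5),
$$E=(T-|D|)+(U-V)-N+Y+\rho .$$
We treat the five terms in turn, using (3) and (7) throughout. Only the last term involves the regularity of $\Theta$.

**The term $T-|D|$.** Let $\tau=\alpha^{-1}(1-e^{-\alpha|\xi|})$ be the symbol of $T$. Then $0\le|\xi|-\tau\le\alpha|\xi|\tau\le\alpha\xi^2$. Therefore
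$$|((T-|D|)u,u)|\le\alpha\|u'\|^2,\qquad \|(T-|D|)u\|_*^2\le C\alpha\int(\alpha\tau)\,\xi^2|\hat u|^2\,d\xi .$$
Here $\alpha\tau\le1$, and $\alpha\tau\to0$ pointwise. So both quantities are at most $C\alpha\|Au\|^2$, and the second is $o(\alpha)$ for fixed $u$. By dominated convergence,
$$\alpha^{-1}((T-|D|)u,u)\to-\tfrac12\|u'\|^2 .$$

**The term $U-V$.** By (4),
$$|((U-V)u,u)|\le\alpha\|\theta u\|^2,\qquad\|(U-V)u\|_*^2\le C\alpha\int(\alpha U)\,\theta^2u^2\,dx .$$
Again $\alpha U\le1$ and $\alpha U\to0$ pointwise, so the same two conclusions hold. Since $\eta\to\frac34$ and $U\to\theta/2$,
$$\alpha^{-1}((U-V)u,u)\to-\tfrac38\|\theta u\|^2 .$$

**The term $N$.** For $|\alpha t|\le1$ we have $F(\Theta(x,x+\alpha t),t)\le C\langle x\rangle^\gamma\langle t\rangle^{-4}$. Using the Cauchy–Schwarz inequality in $x$ and $\|\delta_hu\|\le|h|\|u'\|$, we get
$$(Nu,u)\le C\alpha\|u'\|\int_{|t|\le1/\alpha}\frac{|t|}{\langle t\rangle^4}\,\|\langle x\rangle^\gamma\delta_{\alpha t}u\|\,dt. \tag{8}$$
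The norm in the integrand is at most $C\|Au\|$, and it tends to $0$ for fixed $t$ and $u$. Thus $(Nu,u)$ and $\|Nu\|_*^2$ are at most $C\alpha\|Au\|^2$, and both are $o(\alpha)$ for fixed $u$.

**The term $Y$.** Put $k(x)=\langle x\rangle^{-2}$ and $\omega(x)=\min(1,\alpha^3\langle x\rangle^\gamma)$. For $|x-y|>1$,
$$W(x,y)\le Ck(x-y)\min(1,\alpha^3\Theta(x,y))\le Ck(x-y)(\omega(x)+\omega(y)).$$
Also $F(\theta,t)\le\min(\alpha^{-1}t^{-2},\theta t^{-4})$, so $\int_{|t|>1/\alpha}F(\theta,t)\,dt\le C\omega$. Hence
$$|Yu|\le C\big(\omega|u|+k*(\omega|u|)+\omega\,(k*|u|)\big). \tag{9}$$
In particular $\|Y\|\le C$, and
$$|(Yu,u)|\le C\|\omega u\|\|u\|\le C\alpha^3\|Au\|^2.$$
By (4), $\omega\le C\alpha(1+U)$. Therefore
$$\|Yu\|_*^2\le C\alpha^6\|Au\|^2+C\alpha\int\omega\,(k*|u|)^2\,dx. \tag{10}$$
This is at most $C\alpha\|Au\|^2$, and it is $o(\alpha)$ for fixed $u$.

**The term $\rho$ under (M).** By (1),
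$$g^2+t^2+\alpha\Delta=1+t^2+\alpha\Theta(x,x+\alpha t)\ge c\,(g^2+t^2).$$
Also $|\Delta|\le C\langle x\rangle^\gamma$ for $|\alpha t|\le1$. Consequently
$$|\rho|\le C\int_{|t|\le1/\alpha}\frac{|\Delta|\,dt}{(g^2+t^2)^2}\le C\,\frac{\langle x\rangle^\gamma}{g^2}\le C(1+U). \tag{11}$$
So for every $R\ge1$,
$$|(\rho u,u)|+\|\rho u\|_*^2\le C\int|\rho|u^2\,dx\le C\Big(\int_{-R}^R|\rho|\,dx+R^{-\gamma}\Big)\|Au\|^2. \tag{12}$$

Fix $x\ne0$. By (6) and Fubini's theorem, $\pi\rho(x)$ differs by $O(\alpha)$ from
$$\int_{|t|\le1/\alpha}\frac{\Delta\,dt}{(1+t^2)^2}=\int_0^\infty\frac{4r}{(1+r^2)^3}\Big(\int_{|t|\le\min(r,1/\alpha)}\Delta\,dt\Big)dr .$$
The inner integral is $O(r)$ uniformly in $\alpha$. By (M) and homogeneity, it tends to $0$ for each $r$. Thus $\rho(x)\to0$. In (12), let first $\alpha\to0$, using the bound (11), and then $R\to\infty$. This proves (i).

**The term $\rho$ under (L).** We have
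$$|\Theta(x,x+z)-\theta(x)|\le C|z|(|x|+|z|)^{\gamma-1}.$$
This follows from (L) when $|z|/|x|$ is small, and from (1) otherwise. Put $b(x)=\langle x\rangle^{\gamma-1}$ if $\gamma\ge1$, and $b(x)=|x|^{\gamma-1}$ if $\gamma<1$. Then $|\Delta|\le C\alpha|t|\,b(x)$ for $|\alpha t|\le1$, and the first bound in (11) gives
$$|\rho|\le C\alpha\,b/g^2. \tag{13}$$
Since $b$ is locally integrable, (3) gives $\int bu^2\le C\|Au\|^2$. So the left side of (12) is at most $C\alpha\|Au\|^2$. Moreover,
$$\alpha^{-1}\|\rho u\|_*^2\le C\int\frac{|\rho|}{1+U}\,bu^2\,dx\to0$$
by (11) and dominated convergence. This proves (ii).

**The term $\rho$ under (D).** Fix $x\neq0$ and divide (6) by $\alpha$. Since $\Delta/\alpha=O(|t|)$, dominated convergence allows us to replace the denominator by $(1+t^2)^2$, with error $o(1)$. After symmetrizing in $t$, condition (D) gives
$$\frac{\rho(x)}\alpha\to\frac{\kappa(x)}\pi\int\frac{|t|\,dt}{(1+t^2)^2}=\frac{\kappa(x)}\pi .$$
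By (13), $\alpha^{-1}(\rho u,u)\to\pi^{-1}\int\kappa u^2$. Adding the five limits proves (iii). ∎

## 4. Proofs of Theorems 1 and 2

Put $S=H^{-1}-A^{-1}$. Let $u\in D(A)$ and $f=Au$. Then $H^{-1}f=u-H^{-1}Eu$. Using this relation twice gives
$$(H^{-1}f,f)=(u,f)-(Eu,H^{-1}f)=(u,f)-(Eu,u)+\|Eu\|_*^2 .$$
Thus
$$(SAu,Au)=\sigma[u],\qquad\text{where}\quad\sigma[u]:=-(Eu,u)+\|Eu\|_*^2. \tag{14}$$

**Proof of Theorem 1.** By (14) and Proposition 6, $\|S\|\le\varepsilon(\alpha)$. The operators $A^{-1}$ and $H^{-1}-\alpha I=B_\alpha H^{-1}$ are compact. Hence $S-\alpha I$ is compact, and $\|S\|\ge\alpha$.

The max–min values of $H^{-1}=\alpha(I-B_\alpha)^{-1}$ are $\alpha/(1-M_j)$, and those of $A^{-1}$ are $1/\lambda_j$. Therefore
$$\Big|\frac\alpha{1-M_j}-\frac1{\lambda_j}\Big|\le\varepsilon(\alpha)\qquad\text{for all }j. \tag{15}$$
The Riesz formula on a small circle around $1/\lambda$ shows that the spectral projections differ by $O(\varepsilon(\alpha))$. This proves (a), and all of (b) except the last inequality in (2).

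For that inequality, put $x=1-M_j\in(0,1]$ and $y=\alpha\lambda_j$. With $\varepsilon=C\alpha$, (15) says that $|x-y|\le Cxy$. If $Cy\le\frac12$, this gives $x\le2y$. Otherwise $x\le1\le2Cy$. In both cases $|x-y|\le C'y^2$. ∎

**Proof of Theorem 2.** Assume first only (L), so that $\|S\|=O(\alpha)$. Let $P$ be the projection onto $\mathcal E$, and let $P^\perp=I-P$. Let $R$ be the inverse of $A^{-1}-\lambda^{-1}$ on $\mathcal E^\perp$, extended by zero on $\mathcal E$.

The antisymmetric operator $X=RSP-PSR$ has norm $O(\alpha)$ and satisfies
$$[X,A^{-1}]=-PSP^\perp-P^\perp SP.$$
Hence
$$e^XH^{-1}e^{-X}=A^{-1}+PSP+P^\perp SP^\perp+O(\alpha^2).$$
By (14), the form of $PSP$ on $\mathcal E$ is $\lambda^{-2}\sigma$. Let $\sigma_1\ge\dots\ge\sigma_\nu$ be the eigenvalues of $\sigma$ on $\mathcal E$; they are $O(\alpha)$. We obtain
$$\frac{\alpha}{1-M_{n+i-1}}=\frac1\lambda+\frac{\sigma_i}{\lambda^2}+O(\alpha^2),$$
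that is,
$$M_{n+i-1}=1-\alpha\lambda+\alpha\sigma_i+O(\alpha^3). \tag{16}$$

Under (D), Proposition 6 gives $\sigma[\phi]=\alpha q[\phi]+o(\alpha)$ for each $\phi\in\mathcal E$. Since $\mathcal E$ is finite-dimensional, polarization gives $\sigma_i=\alpha q_i+o(\alpha)$. ∎

## 5. The fourth term

In this section $\gamma\ge3$, condition (S) holds, and $\phi\in\mathcal E$ is fixed. By (16), we must compute $\sigma[\phi]$ more precisely. The new term comes from the tail of $\phi$. The order of decay of such ground states is known [KK], but we need the leading coefficient.

**Lemma 7.** *We have $\phi',\phi'',\phi'''\in D(A)$ and $|\phi|\le C\langle x\rangle^{-\gamma-2}$. With $m=\int\phi\,dx$ and $m_1=\int x\phi\,dx$,*
$$V(x)\phi(x)=\frac m{\pi x^2}+\frac{2m_1}{\pi x^3}+O(|x|^{-4}+|x|^{-\gamma}),\qquad|x|\ge1. \tag{17}$$

*Proof.* Suppose that $u\in D(A)$ and $Au\in H^1$. The identity
$$A\delta_hu=\delta_h(Au)-(\delta_hV)\,u(\cdot+h)$$
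and (3) show that $A\delta_hu/h$ is bounded in $L^2$ as $h\to0$. Hence $u'\in D(A)$ and $Au'=(Au)'-V'u$.

Since $\gamma\ge3$, the weak derivatives of $V$ up to order three are bounded by $C\langle x\rangle^\gamma$. We may therefore apply this argument successively to $\phi$, $\phi'$ and $\phi''$. It follows that $\phi',\phi'',\phi'''\in D(A)$. In particular, $\langle x\rangle^\gamma\phi^{(i)}\in H^1\subset L^\infty$ for $i\le2$.

Now let $|x|\ge2$, and use the formula
$$|D|\phi(x)=\frac1\pi\int_0^\infty\frac{2\phi(x)-\phi(x+z)-\phi(x-z)}{z^2}\,dz .$$
The part $z\le1$ is $O(|x|^{-\gamma})$, by the bound on $\phi''$. In the part $z>1$, all values $\phi(y)$ with $|y|\ge|x|/2$ also contribute $O(|x|^{-\gamma})$. Since $V\phi=\lambda\phi-|D|\phi$, we obtain
$$V(x)\phi(x)=\frac1\pi\int_{|y|<|x|/2}\frac{\phi(y)\,dy}{(x-y)^2}+O(|x|^{-\gamma}).$$
This gives $|\phi|\le C\langle x\rangle^{-\gamma-2}$. Inserting $(x-y)^{-2}=x^{-2}+2yx^{-3}+O(y^2x^{-4})$ gives (17). ∎

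**Proof of Theorem 3.** Put $\epsilon_\alpha=\alpha^2+\alpha^{1+6/\gamma}$.

*Step 1: a corrector.* Let $w=\alpha\eta\theta\phi$. By (4), $Uw=(V-U)\phi$. One checks that $(\eta\theta)'=(\frac12+\frac1{4g})\theta'$. So Lemma 7 and (3) give
$$|w|\le C\alpha\langle x\rangle^{-2},\qquad\|w\|_{H^1}\le C\alpha .$$
Define
$$r_1=(T-|D|+\rho-N+Y)\phi,\qquad r_2=(T+\rho-N+Y)w .$$
By (5), $Hw=Uw+r_2$ and
$$E\phi=-Uw+r_1=-Hw+r_1+r_2.$$
Substituting into the definition of $\sigma$, and using $U(\phi+w)=V\phi$, gives the exact identity
$$\sigma[\phi]=(w,V\phi)-(r_1,\phi)-(w,2r_1+r_2)+\|r_1+r_2\|_*^2. \tag{18}$$

*Step 2: the last two terms of (18) are $O(\epsilon_\alpha)$.* By (13) and (9), $\rho$ and $Y$ are bounded uniformly in $\alpha$. Also $\|Tw\|\le\|w'\|\le C\alpha$ and $(Nw,w)\le(Tw,w)\le C\alpha^2$. By (7), it follows that
$$\|r_2\|_*^2+|(w,r_2)|\le C\alpha^2 .$$

For $r_1$, we have $\|(T-|D|)\phi\|\le\alpha\|\phi''\|$, and $\|\rho\phi\|\le C\alpha$ by (13).

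Since $\phi'\in D(A)$, we have $\|\langle x\rangle^\gamma\delta_h\phi\|\le C|h|$ for $|h|\le1$. So (8) gives $(N\phi,\phi)\le C\alpha^2$. By (7) and the Cauchy–Schwarz inequality for $N$,
$$\|N\phi\|_*^2+|(w,N\phi)|\le C\alpha^2.$$

Finally, $\langle x\rangle^\gamma|\phi|\le Ck$, $k*k\le Ck$ and $\alpha^3\le\omega$. So (9) gives $|Y\phi|\le C\omega k$. Also $\omega\le\omega^{2/\gamma}\le\alpha^{6/\gamma}\langle x\rangle^2$. Together with (10), this yields
$$\|Y\phi\|_*^2+|(w,Y\phi)|\le C\alpha^6+C\alpha\int\omega k^2\,dx\le C\epsilon_\alpha .$$

*Step 3: the term $(r_1,\phi)$.* Since $\phi\in H^2$,
$$((T-|D|)\phi,\phi)=-\frac\alpha2\|\phi'\|^2+O(\alpha^2).$$
We already know that $(N\phi,\phi)$ and $(Y\phi,\phi)$ are $O(\alpha^2)$.

Deleting $\alpha\Delta$ from the denominator in (6) changes the integrand by at most
$$\alpha\Delta^2\langle t\rangle^{-6}\le C\alpha^3\langle x\rangle^{2\gamma-2}\langle t\rangle^{-4}.$$
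The new denominator is even in $t$. By (S), (1) and homogeneity,
$$|\Delta(x,t)+\Delta(x,-t)|\le C\alpha^2t^2\langle x\rangle^{\gamma-2}\qquad\text{for }|\alpha t|\le1 .$$
Thus $|\rho|\le C\alpha^2\langle x\rangle^{2\gamma}$, and $(\rho\phi,\phi)=O(\alpha^2)$ by (3). Hence
$$(r_1,\phi)=-\frac\alpha2\|\phi'\|^2+O(\alpha^2).$$

*Step 4: the main term.* Let
$$G(s)=\frac12-\frac1{1+\sqrt{1+s}}=\frac{1+s/2-\sqrt{1+s}}{s}.$$
Then $0\le G(s)\le\min(s,1)$, and $G(s)=s/8+O(s^2)$ as $s\to0$. We have $(w,V\phi)=2\alpha\int\eta\,(V\phi)^2dx$ and $2\eta=\frac32-G(\alpha\theta)$. Since $\kappa=0$ under (S), identity (18) becomes
$$\sigma[\phi]=\alpha q[\phi]-\alpha I(\alpha)+O(\epsilon_\alpha),\qquad I(\alpha)=\int G(\alpha\theta)(V\phi)^2\,dx. \tag{19}$$

By (17), $(V\phi)^2=m^2\pi^{-2}x^{-4}+O(|x|^{-5})$ for $|x|\ge1$. Therefore
$$I(\alpha)=\frac{m^2}{\pi^2}\int_{|x|\ge1}\frac{G(\alpha\theta)}{x^4}\,dx+O\Big(\alpha+\int_1^\infty\frac{\min(\alpha x^\gamma,1)}{x^5}\,dx\Big). \tag{20}$$
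The error in (20) is $O(\alpha)$ for $\gamma<4$, $O(\alpha\log\frac1\alpha)$ for $\gamma=4$, and $O(\alpha^{4/\gamma})$ for $\gamma>4$.

If $\gamma=4$ and $\theta_+=\theta_-$, the error improves to $O(\alpha)$. Indeed, (17) then gives
$$(V\phi)^2=\pi^{-2}(m^2x^{-4}+4mm_1x^{-5})+O(x^{-6}),$$
and the odd term integrates to zero against the even function $G(\alpha\theta)$.

Substituting $s=\alpha\theta(x)$ on each half-line gives
$$\int_{|x|\ge1}\frac{G(\alpha\theta)}{x^4}\,dx=\frac1\gamma\sum_\pm(\alpha\theta_\pm)^p\int_{\alpha\theta_\pm}^\infty s^{-p-1}G(s)\,ds. \tag{21}$$
For $\gamma=3$ this equals $\frac1{24}(\theta_++\theta_-)\,\alpha\log\frac1\alpha+O(\alpha)$.

For $\gamma>3$ we have $0<p<1$, and replacing the lower limits by $0$ changes (21) by $O(\alpha)$. Since $(sG(s))''=\frac14(1+s)^{-3/2}$, two integrations by parts give
$$\int_0^\infty s^{-p-1}G(s)\,ds=\frac1{4p(p+1)}\int_0^\infty\frac{s^{-p}\,ds}{(1+s)^{3/2}}=\frac{\Gamma(1-p)\,\Gamma(p+\frac12)}{2\sqrt\pi\,p(p+1)} .$$

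Combining (19)–(21) and using $\gamma p=3$, we obtain
$$\alpha\sigma[\phi]=\alpha^2q[\phi]-\ell(\alpha)\,m^2+o(\ell(\alpha)).$$
In the special cases listed in the theorem, the error is $O(\alpha^3)$. Polarization on $\mathcal E$ and formula (16) complete the proof. ∎

## 6. Parity and negative spectrum

Suppose that $\Theta(-x,-y)=\Theta(x,y)$. Then $H$ and $A$ preserve parity. Identity (14) can be restricted to even or to odd functions, so Theorems 1–3 hold in each of these subspaces. We mark the corresponding eigenvalues by the superscripts $e$ and $o$. The next result answers the question in [MS, §6.3] for small $\beta$.

**Theorem 8.** *Let $\Theta$ be even and satisfy (M). For each $j$,*
$$\alpha^{-1}(M_j^e-M_j^o)\to\lambda_j^o-\lambda_j^e>0\qquad\text{as }\beta\to0 .$$

*Proof.* Only the strict inequality remains to be proved. Let $u\in D(A)$ be odd and nonzero, and put $\tilde u=u\operatorname{sgn}x$. Since $u(0)=0$, the even function $\tilde u$ belongs to $D(A)$. We have
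$$\mathfrak a[u]-\mathfrak a[\tilde u]=\frac4\pi\int_0^\infty\!\!\int_0^\infty\frac{u(x)u(y)}{(x+y)^2}\,dx\,dy=\frac4\pi\int_0^\infty s\Big(\int_0^\infty e^{-sx}u(x)\,dx\Big)^2ds>0 .$$
The double integral converges absolutely because both forms are finite. The inequality is strict because the Laplace transform is injective.

Apply the isometry $u\mapsto\tilde u$ to the span of the first $j$ odd eigenfunctions. The min–max principle gives $\lambda_j^e<\lambda_j^o$. ∎

**The critical temperature.** In the Krotkov–Chubukov model with coupling $a$, the critical temperature $T_c\in(0,1)$ satisfies $T_c=M_1^o$ with $\beta=aT_c$. Mityagin [M, Proposition 10] proved that $1-T_c\asymp a^{2/5}$.

Let $q^o$ be the maximum of $q$ over the normalized odd eigenfunctions with eigenvalue $\lambda_1^o$. Odd eigenfunctions have zero integral, so Theorem 3 gives $1-T_c=\lambda_1^o\alpha-q^o\alpha^2+O(\alpha^3)$ with $\alpha=(aT_c)^{2/5}$. Solving for $T_c$, we get
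$$1-T_c=\lambda_1^o\,a^{2/5}-\Big(q^o+\tfrac25(\lambda_1^o)^2\Big)a^{4/5}+O(a^{6/5}).$$

Finally, [MS, §6.2] asks whether $K_\beta$ has negative eigenvalues. For the Krotkov–Chubukov kernel there is an exact threshold.

**Theorem 9.** *Let $\Theta=(x^2+y^2)^2$. Then $K_\beta\ge0$ if and only if $\beta\le1$.*

*Proof.* Let $\mathcal P(x,y)=1+(x-y)^2+\beta^2(x^2+y^2)^2$. Put
$$h_\pm(x)=\beta x^2\pm x+\frac1{2\beta}>0,\qquad \mathcal F_\pm(x,y)=h_\pm(x)+h_\pm(y).$$
Expanding the product shows that $\mathcal P=\mathcal F_+\mathcal F_--(\beta^{-2}-1)$ and $\mathcal F_+\mathcal F_-\ge\beta^{-2}$.

Suppose $\beta\le1$. Then
$$\frac1{\mathcal P}=\sum_{n\ge0}\frac{(\beta^{-2}-1)^n}{(\mathcal F_+\mathcal F_-)^{n+1}}=\sum_{n\ge0}\frac{(\beta^{-2}-1)^n}{(n!)^2}\int_0^\infty\!\!\int_0^\infty(st)^n\,v_{s,t}(x)\,v_{s,t}(y)\,ds\,dt,$$
where $v_{s,t}=e^{-sh_+-th_-}$. The series converges uniformly. Hence $(K_\beta u,u)\ge0$ for continuous compactly supported $u$, and so $K_\beta\ge0$.

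Now let $\beta>1$, and suppose that $K_\beta\ge0$. We use the classical principle that positive definiteness propagates under analytic continuation, and include the argument. For real $b$,
$$\mathcal P(ib,-ib)=1-4b^2+4\beta^2b^4\ge1-\beta^{-2}>0 .$$
So the Hermitian matrix
$$C_{mn}(b)=\partial_x^m\partial_y^n(1/\mathcal P)(ib,-ib),\qquad m,n\ge0,$$
is well defined. Let $\Sigma$ be the set of $b$ for which all finite principal submatrices of $C(b)$ are positive semidefinite. The set $\Sigma$ is closed. Testing $K_\beta$ on linear combinations of derivatives of an approximate identity shows that $0\in\Sigma$.

The set $\Sigma$ is also open. Fix $b\in\Sigma$, and choose a polydisc around $(ib,-ib)$ in which $1/\mathcal P$ is holomorphic. For real $h$ with $|h|$ smaller than its radius, and any finitely supported sequence $(c_m)$, Taylor's formula gives
$$\sum_{m,n}C_{mn}(b+h)\,c_m\overline{c_n}=\sum_{m,n}C_{mn}(b)\,d_m\overline{d_n}\ge0,\qquad d_m=\sum_{l\le m}c_l\frac{(ih)^{m-l}}{(m-l)!},$$
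with absolute convergence. Hence $\Sigma=\mathbb R$.

Take $b^2=1/(2\beta^2)$. At the point $(ib,-ib)$ we have $\mathcal P_x=\mathcal P_y=0$ and $\mathcal P_{xy}=-2+8\beta^2b^2=2$. Thus $C_{11}(b)=-2/\mathcal P(ib,-ib)^2<0$, which contradicts $b\in\Sigma$. ∎
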